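\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of reducibility with logarithmic decay]
{A Short Proof of Reducibility for the 1d Quantum Harmonic Oscillator with a Logarithmically Decaying Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Wang and Liang: the harmonic oscillator on $L^2(\R)$, perturbed by a small potential that is quasi-periodic in time and decays logarithmically in space, is reducible for most frequencies. The KAM iteration is run at one fixed frequency and uses only operator norms. It keeps track of neither matrix decay nor dependence on parameters. The two properties of the corrected eigenvalues needed for the measure estimates both follow afterwards from one inequality for approximate eigenvectors of the original Floquet operator. The proof needs no regularity in the space variable and allows a smaller power of the logarithm.
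\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

\subsection{Statement of the results.}
Our subject is the forced oscillator
\begin{equation}\label{maineq}
\ii\partial_tu=Tu+\eps V(x,\omega t;\omega)u,\qquad T=-\partial_x^2+x^2,\quad x\in\R,
\end{equation}
with frequency vector $\omega\in\Pi:=[0,2\pi)^n$. The potential $V(x,\theta;\omega)$ is measurable in $x$, real for $\theta\in\T^n=\R^n/2\pi\Z^n$, and analytic in $\theta$ on the strip $\T^n_\rho=\{|\Im\theta|<\rho\}$. For all $x\in\R$ and $\omega,\omega'\in\Pi$ we require
\begin{align}
|V(x,\theta;\omega)|&\le C_0(1+\ln(1+x^2))^{-2\beta}, &&\theta\in\T^n_\rho,\label{V1}\\
|V(x,\theta;\omega)-V(x,\theta;\omega')|&\le C_0|\omega-\omega'|, &&\theta\in\T^n.\label{V2}
\end{align}
Let $(h_j)_{j\ge1}$ be the orthonormal basis of Hermite functions, $Th_j=(2j-1)h_j$. Matrices of operators on $L^2(\R)$ always refer to this basis. For $p\ge0$ let $\cH^p$ be the domain of $T^{p/2}$, with norm $\|u\|_p=\|T^{p/2}u\|$.

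\begin{Theorem}\label{maintheorem}
Let $V$ satisfy \eqref{V1} and \eqref{V2} with $\beta>n/2$. There are $\eps_*,C>0$ and, for each $0\le\eps<\eps_*$, a Borel set $\Pi_\eps\subset\Pi$ with
\[
\Meas(\Pi\setminus\Pi_\eps)\le C\eps^{1/7},
\]
such that for $\omega\in\Pi_\eps$ equation \eqref{maineq} is reducible in $L^2(\R)$ to an equation with time-independent coefficients.

Precisely, there are bounded operators $U(\theta)$ on $L^2(\R)$, analytic in $\theta\in\T^n_{\rho/2}$, and a real diagonal operator $M=\diag(\mu_j(\omega))$, such that the substitution $u=U(\omega t)v$ turns \eqref{maineq} into $\ii\partial_tv=(T+M)v$. For real $\theta$, $U(\theta)$ is unitary and maps $\cH^2$ onto itself. The $\mu_j$ are uniformly Lipschitz on $\Pi_\eps$, and
\[
\|U(\theta)-I\|\le C\eps^{2/3},\qquad |\mu_j|\le C\eps(1+\ln j)^{-2\beta}.
\]
\end{Theorem}

This contains the main theorem of Wang and Liang \cite[Theorem 1.1]{WL}. They assume that $\beta\ge2(n+2)$, that $V$ is $C^3$, and that both $V$ and $\partial_\omega V$ satisfy \eqref{V1} and have two bounded $x$-derivatives. Since $\Pi$ is convex, their assumptions imply \eqref{V2}. Their two corollaries follow as well.

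\begin{Corollary}\label{coro1}
Suppose in addition that $V$ is $C^\infty$ in $x$ and that each $\partial_x^mV$ is bounded on $\R\times\T^n_\rho\times\Pi$. Let $0\le\eps<\eps_*$, $\omega\in\Pi_\eps$, $p\ge0$ and $u_0\in\cH^p$. Then \eqref{maineq} has exactly one solution $u\in C(\R,\cH^p)$ with $u(0)=u_0$. It is almost periodic, and with $C=C(p,\omega)$,
\[
(1-C\eps)\|u_0\|_p\le\|u(t)\|_p\le(1+C\eps)\|u_0\|_p,\qquad t\in\R.
\]
\end{Corollary}

\begin{Corollary}\label{coro2}
In the setting of Theorem \ref{maintheorem}, for $\omega\in\Pi_\eps$ the Floquet operator
\[
K=-\ii\omega\cdot\partial_\theta+T+\eps V(x,\theta;\omega)
\]
on $\fH:=L^2(\T^n;L^2(\R))$ has pure point spectrum.
\end{Corollary}

\subsection{Related results.}
KAM methods for Floquet operators go back to Bellissard \cite{Bel} and Combescure \cite{Com}; see Bambusi and Graffi \cite{BG} for quasi-periodically forced anharmonic oscillators. For \eqref{maineq}, W.-M. Wang \cite{Wang} obtained pure point Floquet spectrum for a Gaussian potential. Gr\'ebert and Thomann \cite{GT} proved reducibility under polynomial decay, and Gr\'ebert and Paturel \cite{GP} treated higher dimensions. Wang and Liang \cite{WL} reached logarithmic decay, by means of a KAM theorem for nonlinear Hamiltonians and turning point asymptotics for the Hermite functions.

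Two later papers, which are the closest to this one, give more direct proofs when $V$ does not depend on $\omega$. Liang and Zhiqiang Wang \cite{LW1} treat logarithmic decay on $\R^d$; for $d=1$ they need $V$ continuous and $\beta\ge(n+2)/2$. They iterate in spaces of matrices with logarithmic weights and use the $L^p$ eigenfunction bounds of Koch and Tataru \cite{KT}. Haus and Zhiqiang Wang \cite{HW}, improving on \cite{LW2}, allow bounded $V$ without decay, provided $|\partial_xV|\le C(1+|x|)^\delta$ with $\delta<1$. They solve the homological equation in operator norm, and in addition propagate decay of the differences $P_{i+1,j+1}-P_{ij}$ of the entries of the perturbation. We do not consider higher dimensions or potentials without decay.

\subsection{The main idea for proving Theorem \ref{maintheorem}.}
After $\nu$ steps, a KAM scheme gives a unitary $U_\nu$ close to $I$ with
\[
U_\nu^{-1}KU_\nu=-\ii\omega\cdot\partial_\theta+\diag(\Omega^\nu_j)+P_\nu,\qquad\|P_\nu\|\le\eps_\nu.
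\]
To continue, one discards those $\omega$ for which some divisor $k\cdot\omega+\Omega^\nu_i-\Omega^\nu_j$ falls below a threshold $\kappa_\nu$. Little measure is lost if $\Omega^\nu_j-(2j-1)$ decays in $j$ and varies slowly with $\omega$. In \cite{GT,WL,LW1,HW} such properties are proved by induction. One introduces a weighted class for the perturbations and a second class for the generators, shows that every operation of the scheme respects them, and repeats each estimate for the derivative or difference quotient in $\omega$.

This induction can be dropped. The vector $\psi=U_\nu h_j$ is close to $h_j$ and satisfies $\|(K-\Omega^\nu_j)\psi\|\le\eps_\nu$ for the \emph{original} operator $K$. Since $K$ is symmetric, every real $\lambda$ and every unit vector $\phi$ near $\psi$ in the domain of $K$ obey
\[
|\Omega^\nu_j-\lambda|\le2\|(K-\lambda)\phi\|+2\eps_\nu.
\]
Taking $\phi=h_j$ gives the decay in $j$. Taking for $\phi$ the vector $\psi$ constructed at another frequency gives the slow variation in $\omega$. Both bounds hold only up to an error $O(\eps_\nu)$, which is harmless because $\eps_\nu\le\kappa_\nu$. The iteration itself therefore needs to know only that the perturbation is bounded, self-adjoint and analytic in $\theta$.

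The inequality is a standard fact about quasimodes, and its second use is a finite-difference form of the Feynman--Hellmann formula. Our contribution is to let it replace the weighted and Lipschitz norms. The other ingredients are known. The conjugation step with a Fourier cutoff is the usual one \cite{BG,EK,GP}. Lemma \ref{schur} is a variant of a lemma of P\"oschel \cite{Pos}. The separation of low and high modes in the measure estimates follows \cite{Pos,WL}, and Sobolev bounds are read off from a commutator identity as in \cite{HW}. We neither use nor reprove the nonlinear KAM theorem of \cite{WL}, which also gives Lipschitz dependence of the transformation on $\omega$.

\smallskip
\noindent{\it Plan of the proof.} Section \ref{S2} states a KAM theorem for bounded perturbations. Section \ref{S3} proves the one estimate on Hermite functions that we need, and Section \ref{S4} deduces the results above. The KAM theorem is proved in Section \ref{S5}, except for the measure estimates, which are in Section \ref{S6}. The Appendix proves two elementary facts about operators.

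\smallskip
\noindent{\it Notations.} For $k\in\Z^n$ we put $|k|=\sum|k_m|$; for other vectors $|\cdot|$ is the maximum norm. Hilbert space norms and operator norms are written $\|\cdot\|$, and $A_{ij}=\la Ah_j,h_i\ra$. The torus has total mass one, so $h_j$, viewed as constant in $\theta$, is a unit vector of $\fH$. Unless stated otherwise, constants $C$ depend only on the constants in the hypotheses.

\section{KAM Theorem}\label{S2}

For $s>0$ let $\cM_s$ be the Banach algebra of functions $A(\theta)=\sum_k\widehat A(k)e^{\ii k\cdot\theta}$, with values in the bounded operators on $L^2(\R)$, for which
\[
|A|_s:=\sum_{k\in\Z^n}\|\widehat A(k)\|e^{s|k|}<\infty.
\]
Such a function acts on $\fH$ pointwise in $\theta$, with $\|A\|\le|A|_s$. Adjoints refer to this action. We write $[A]=\diag(\widehat A(0)_{jj})$, so that $\|[A]\|\le\|A\|$.

Let $N_0=-\ii\omega\cdot\partial_\theta+T$. A \emph{normal form} is an operator
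\[
N=N_0+M,\qquad M=\diag(\mu_j),\quad\mu_j\in[-\tfrac12,\tfrac12],
\]
and its \emph{frequencies} are $\Omega_j=2j-1+\mu_j$. Any two of them differ by at least $1$. The operator $N$ is self-adjoint on the domain $D_\omega$ of $N_0$, with eigenbasis $e^{\ii k\cdot\theta}h_j$ and eigenvalues $k\cdot\omega+\Omega_j$. We study $K=K(\omega)=N_0+\eps W(\omega)$ on $D_\omega$.

\smallskip
\noindent{\bf Assumption $\mathcal A$} (Perturbation). Each $W(\omega)\in\cM_{s_0}$ is self-adjoint, and there is $C_1>0$ such that for all $\omega,\omega'\in\Pi$ and $j\ge1$:
\begin{itemize}
\item[\bf(A1)] $|W(\omega)|_{s_0}\le C_1$;
\item[\bf(A2)] $\|W(\omega)-W(\omega')\|\le C_1|\omega-\omega'|$;
\item[\bf(A3)] $\|W(\omega)h_j\|\le C_1(1+\ln j)^{-2\beta}$.
\end{itemize}

\begin{Theorem}[KAM]\label{KAM}
Let $0<s_*<s_0$, and let Assumption $\mathcal A$ hold with $\beta>n/2$. For all sufficiently small $\eps\ge0$ there are
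\begin{itemize}
\item[(i)] a Borel set $\Pi_\eps\subset\Pi$ with $\Meas(\Pi\setminus\Pi_\eps)\le C\eps^{1/7}$,
\item[(ii)] for each $\omega\in\Pi_\eps$, a unitary $U\in\cM_{s_*}$ with $|U-I|_{s_*}\le C\eps^{2/3}$,
\item[(iii)] for each $\omega\in\Pi_\eps$, a normal form $N_0+M$, with
\[
|\mu_j(\omega)|\le C\eps(1+\ln j)^{-2\beta},\qquad
|\mu_j(\omega)-\mu_j(\omega')|\le C\eps^{2/3}|\omega-\omega'|,
\]
\end{itemize}
such that $UD_\omega=D_\omega$ and $U^{-1}KU=N_0+M$.
\end{Theorem}

\section{A weighted estimate on the eigenfunctions}\label{S3}

The next lemma will give (A3). We split the integral as in \cite{LW1}, but bound the inner part by the classical device of Sonin (see \cite[Chapter VII]{Sz}).

\begin{lemma}\label{hermite}
Let $\beta>0$ and $w(x)=(1+\ln(1+x^2))^{-2\beta}$. Then $\|wh_j\|\le C(1+\ln j)^{-2\beta}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Put $h=h_j$, $\lambda=2j-1$ and $E=(h')^2+(\lambda-x^2)h^2$. The equation $h''=(x^2-\lambda)h$ gives $E'=-2xh^2$, and $E$ vanishes at infinity. Hence
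\[
(\lambda-x^2)h(x)^2\le E(x)=\int_x^\infty2y\,h(y)^2\,dy\le2\|yh\|\le2\la Th,h\ra^{1/2}=2\sqrt\lambda.
\]
For $|x|\le R:=\frac12\lambda^{1/4}$ we have $\lambda-x^2\ge\lambda/2$, so $h(x)^2\le4\lambda^{-1/2}$. Since $w\le1$ and $w$ decreases in $|x|$,
\[
\|wh\|^2\le4\lambda^{-1/4}+w(R)^2\le C(1+\ln j)^{-4\beta}.\qedhere
\]
\end{proof}

\section{Application to the quantum harmonic oscillator}\label{S4}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $W(\omega)$ be multiplication by $V$, and take $s_0=3\rho/4$, $s_*=\rho/2$. Cauchy's estimate gives $\|\widehat W(k)\|\le C_0e^{-\rho|k|}$, hence (A1). Condition (A2) follows from \eqref{V2}, and (A3) from \eqref{V1} and Lemma \ref{hermite}. Theorem \ref{KAM} now provides $\Pi_\eps$, $U$ and $M$ with all the stated bounds. It remains to pass from $K$ to the evolution equation.

Put $G=UM-\eps VU$. The matrix element of $KU=U(N_0+M)$ between $h_j$ and $e^{\ii k\cdot\theta}h_i$ reads
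\begin{equation}\label{entries}
(k\cdot\omega+2(i-j))\,\widehat U(k)_{ij}=\widehat G(k)_{ij}.
\end{equation}
Taking adjoints, we get the same relation for $U^{-1}=U^*$, with $-G^*$ in place of $G$. Sum the Fourier series and apply Lemma \ref{domain} to $T$. We find that $U(\theta)^{\pm1}$ preserve $\cH^2$ and that, on $\cH^2$,
\[
(T+\eps V)U(\theta)-\ii\omega\cdot\partial_\theta U(\theta)=U(\theta)(T+M).
\]
Therefore, for $u_0\in\cH^2$,
\begin{equation}\label{solution}
u(t)=U(\omega t)e^{-\ii t(T+M)}U(0)^{-1}u_0
\end{equation}
lies in $C^1(\R,L^2)\cap C(\R,\cH^2)$ and solves \eqref{maineq}. As $V$ is bounded, \eqref{maineq} in Duhamel form has a unique solution in $C(\R,L^2)$ for each $u_0\in L^2$, depending continuously on $u_0$. By density, \eqref{solution} describes all these solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
Almost every $\omega$ satisfies $\dist(k\cdot\omega,2\Z)\ge\gamma|k|^{-n-1}$ for some $\gamma=\gamma(\omega)>0$ and all $k\ne0$. We take the remaining null set to have been removed from $\Pi_\eps$. Write $X=O_p(\delta)$ if
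$\|\widehat X(k)\|_{\cH^p\to\cH^p}\le C\delta e^{-c|k|}$,
where $C,c>0$ may depend on $p$ and $\omega$ but not on $\eps$. For integer $p$ the norm $\|u\|_p$ is equivalent to $\sum_{l+m\le p}\|x^l\partial_x^mu\|$, so the Leibniz rule and Cauchy's estimate give $V=O_p(1)$.

Let $Y=U-[U]$. Since $G=O_0(\eps)$, \eqref{entries} and Lemma \ref{schur} give $Y=O_0(\eps)$. Suppose that $Y=O_p(\eps)$ for an even $p$. Diagonal operators have the same norm on every $\cH^p$, so $U=O_p(1)$ and $G=O_p(\eps)$. By \eqref{entries} and Lemma \ref{domain},
\[
T\widehat Y(k)=\widehat Y(k)T+\widehat G(k)-(k\cdot\omega)\widehat Y(k),
\]
whence $Y=O_{p+2}(\eps)$. By induction and interpolation, $Y=O_p(\eps)$ for all $p\ge0$. The same argument applies to $U^*$. As $\|[U]\|\le1$, the operators $U(\theta)^{\pm1}$ have norm at most $1+C\eps$ on $\cH^p$, and they are continuous in $\theta$ in that norm. The bounds now follow from \eqref{solution}. Expanding $U(0)^{-1}u_0$ in the Hermite basis exhibits $u$ as a uniform limit in $\cH^p$ of quasi-periodic functions.
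\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2}]
$K$ is unitarily equivalent to $N_0+M$, which has an orthonormal eigenbasis.
\end{proof}

\section{Proof of the KAM Theorem}\label{S5}

The constructions in Sections \ref{S51}--\ref{S53} are made for each $\omega$ separately, and their estimates use only (A1).

\subsection{The linearized equation}\label{S51}
Let $0<\kappa\le1\le L$. A normal form $N$ is called \emph{$(\kappa,L)$-nonresonant} if its divisors $d_{kij}=k\cdot\omega+\Omega_i-\Omega_j$ satisfy
\[
|d_{kij}|\ge\kappa\qquad\text{for }0<|k|\le L\text{ and all }i,j\ge1.
\]
For $k=0$ and $i\ne j$ this inequality is automatic. Given a self-adjoint $P\in\cM_s$, define $Q$ and $R$ by
\[
P=[P]+Q+R,\qquad R=\sum_{|k|>L}\widehat P(k)e^{\ii k\cdot\theta}.
\]

\begin{lemma}\label{homological}
If $N$ is $(\kappa,L)$-nonresonant, there is a skew-adjoint $F\in\cM_s$ with $|F|_s\le2\kappa^{-1}|P|_s$ which preserves $D_\omega$ and satisfies $NF-FN=-Q$ there.
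\end{lemma}

\begin{proof}
Set $\widehat F(k)_{ij}=-\widehat P(k)_{ij}/d_{kij}$ if $|k|\le L$ and $(k,i-j)\ne(0,0)$, and let all other entries vanish. Lemma \ref{schur} gives $\|\widehat F(k)\|\le2\kappa^{-1}\|\widehat P(k)\|$. Since $d_{-k,j,i}=-d_{kij}$, $F$ is skew-adjoint. The matrix element of $F$ from $e^{\ii l\cdot\theta}h_j$ to $e^{\ii(l+k)\cdot\theta}h_i$ is $\widehat F(k)_{ij}$, and the corresponding eigenvalues of $N$ differ by $d_{kij}$. So Lemma \ref{domain} gives the remaining claims.
\end{proof}

\subsection{The KAM step}

\begin{lemma}\label{step}
If moreover $|P|_s\le\kappa/4$, then $e^FD_\omega=D_\omega$ and
\[
e^{-F}(N+P)e^F=N+[P]+P_+,
\]
where $P_+$ is self-adjoint and, for $0<\sigma<s$,
\[
|P_+|_{s-\sigma}\le e^{-\sigma L}|P|_s+24\kappa^{-1}|P|_s^2.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{domain}, $e^FD_\omega=D_\omega$ and $e^{-F}Ne^F=N-\int_0^1e^{-tF}Qe^{tF}dt$. Thus the identity holds with
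\[
P_+=R+(e^{-F}Pe^F-P)-\int_0^1(e^{-tF}Qe^{tF}-Q)\,dt.
\]
Clearly $|R|_{s-\sigma}\le e^{-\sigma L}|P|_s$ and $|Q|_s\le2|P|_s$. Since $|F|_s\le\frac12$, for $X\in\cM_s$ and $0\le t\le1$ we have
\[
|e^{-tF}Xe^{tF}-X|_s\le(e^{2|F|_s}-1)|X|_s\le4|F|_s|X|_s\le8\kappa^{-1}|P|_s|X|_s.
\]
Apply this to $X=P$ and $X=Q$.
\end{proof}

\subsection{The iterative lemma}\label{S53}
The case $\eps=0$ is trivial, so let $\eps>0$. Fix $a$ with $1<a<2\beta/n$. Put $\eps_0=C_1\eps$ and
\begin{gather*}
\eps_{\nu+1}=\eps_\nu^{3/2},\qquad\kappa_\nu=\eps_\nu^{1/3},\qquad\ell_\nu=\ln(1/\eps_\nu)=(3/2)^\nu\ell_0,\\
L_\nu=\ell_\nu^{\,a},\qquad\sigma_\nu=\ell_\nu^{\,1-a},\qquad s_{\nu+1}=s_\nu-\sigma_\nu.
\end{gather*}
Take $\eps$ so small that
\[
25\eps_0^{1/6}\le1,\qquad\sum_\nu\eps_\nu\le\tfrac12,\qquad\sum_\nu\sigma_\nu\le s_0-s_*.
\]
We start from $\Pi^0=\Pi$, $M_0=0$, $P_0=\eps W$ and $U_0=I$. Once $N_\nu=N_0+M_\nu$ is defined on $\Pi^\nu$, we put
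\[
\Pi^{\nu+1}=\{\omega\in\Pi^\nu:\ N_\nu\text{ is $(\kappa_\nu,L_\nu)$-nonresonant}\}.
\]

\begin{lemma}\label{iteration}
For every $\nu\ge0$ and $\omega\in\Pi^\nu$ there are a normal form $N_\nu=N_0+M_\nu$, a self-adjoint $P_\nu$ and a unitary $U_\nu$ with $U_\nu D_\omega=D_\omega$ such that
\begin{equation}\label{conj}
U_\nu^{-1}KU_\nu=N_\nu+P_\nu,\qquad|P_\nu|_{s_\nu}\le\eps_\nu,\qquad|U_\nu-I|_{s_*}\le C\eps^{2/3}.
\end{equation}
The sets $\Pi^\nu$ are Borel. On their intersection, $M_\nu$ and $U_\nu$ converge in $\cM_{s_*}$.
\end{lemma}

\begin{proof}
For $\omega\in\Pi^{\nu+1}$, Lemmas \ref{homological} and \ref{step} apply to $N_\nu+P_\nu$, because $\eps_\nu\le\kappa_\nu/4$. As $e^{-\sigma_\nu L_\nu}=\eps_\nu$, they give $F_\nu$ and $P_{\nu+1}$ with
\[
|F_\nu|_{s_\nu}\le2\eps_\nu^{2/3},\qquad|P_{\nu+1}|_{s_{\nu+1}}\le\eps_\nu^2+24\eps_\nu^{5/3}\le\eps_{\nu+1}.
\]
Set $M_{\nu+1}=M_\nu+[P_\nu]$ and $U_{\nu+1}=U_\nu e^{F_\nu}$. Since $\|[P_\nu]\|\le\eps_\nu$, the $M_\nu$ have norm at most $\frac12$ and converge. Since $\sum|F_\nu|_{s_*}\le C\eps^{2/3}$, the products $U_\nu$ satisfy the bound in \eqref{conj} and converge. Finally, all matrix entries are obtained from $\omega$ and the entries of $W(\omega)$, which are continuous by (A2), through arithmetic operations and limits of sequences. So they are Borel functions of $\omega$, and each $\Pi^\nu$ is Borel.
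\end{proof}

\subsection{Estimates on the frequencies}
Let $\Omega^\nu_j(\omega)$ be the frequencies of $N_\nu$. The following lemma is the key point. It uses nothing about the iteration except \eqref{conj}.

\begin{lemma}\label{frequencies}
Let $\eps$ be small. For all $\nu\ge0$, $j\ge1$ and $\omega,\omega'\in\Pi^\nu$,
\begin{align}
|\Omega^\nu_j(\omega)-(2j-1)|&\le C\eps(1+\ln j)^{-2\beta}+2\eps_\nu,\label{decay}\\
|\Omega^\nu_j(\omega)-\Omega^\nu_j(\omega')|&\le C\eps^{2/3}|\omega-\omega'|+4\eps_\nu.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Write $\Omega=\Omega^\nu_j(\omega)$ and $\psi=U_\nu(\omega)h_j\in D_\omega$, and let $\Omega',\psi'$ be the same objects at $\omega'$. Then $\|\psi\|=1$. Since $N_\nu h_j=\Omega h_j$, \eqref{conj} gives
\begin{equation}\label{quasimode}
\|(K(\omega)-\Omega)\psi\|\le\eps_\nu,\qquad
\|\psi-h_j\|+\sum_{m=1}^n\|\partial_{\theta_m}\psi\|\le C\eps^{2/3},
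\end{equation}
and likewise at $\omega'$.

Let $\lambda\in\R$, and let $\phi\in D_\omega$ be a unit vector with $\|\phi-\psi\|\le1$, so that $\Re\la\psi,\phi\ra\ge\frac12$. By the symmetry of $K(\omega)$,
\[
(\Omega-\lambda)\la\psi,\phi\ra=\la\psi,(K(\omega)-\lambda)\phi\ra-\la(K(\omega)-\Omega)\psi,\phi\ra,
\]
and therefore
\begin{equation}\label{compare}
|\Omega-\lambda|\le2\|(K(\omega)-\lambda)\phi\|+2\eps_\nu.
\end{equation}
By \eqref{quasimode}, both $h_j$ and $\psi'$ are within distance $1$ of $\psi$ when $\eps$ is small.

First take $\phi=h_j$ and $\lambda=2j-1$. Then $(K(\omega)-\lambda)\phi=\eps W(\omega)h_j$, and (A3) gives \eqref{decay}.

Next take $\phi=\psi'$ and $\lambda=\Omega'$. This vector lies in $D_\omega$, because it lies in $D_{\omega'}$ and its $\theta$-derivatives lie in $\fH$. We have
\[
(K(\omega)-\Omega')\psi'=(K(\omega')-\Omega')\psi'-\ii(\omega-\omega')\cdot\partial_\theta\psi'+\eps(W(\omega)-W(\omega'))\psi'.
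\]
By \eqref{quasimode} and (A2) this has norm at most $\eps_\nu+C\eps^{2/3}|\omega-\omega'|$, and \eqref{compare} gives \eqref{lip}.
\end{proof}

\subsection{Proof of Theorem \ref{KAM}}
Let $\Pi_\eps=\bigcap_\nu\Pi^\nu$, and on this set let $U=\lim U_\nu$ and $M=\lim M_\nu$. Part (i) is Theorem \ref{measure} below. Parts (ii) and (iii) follow by letting $\nu\to\infty$ in \eqref{conj}, \eqref{decay} and \eqref{lip}. For $\phi\in D_\omega$ we have $U_\nu\phi\to U\phi$ and
\[
KU_\nu\phi=U_\nu(N_\nu+P_\nu)\phi\to U(N_0+M)\phi.
\]
As $K$ is closed, it extends $U(N_0+M)U^{-1}$. Both operators are self-adjoint, so they are equal.\qed

\section{Measure estimates}\label{S6}

\begin{Theorem}\label{measure}
For small $\eps$, $\Meas\big(\Pi\setminus\bigcap_\nu\Pi^\nu\big)\le C\eps^{1/7}$.
\end{Theorem}

\begin{proof}
Fix $\nu$ and write $\kappa=\kappa_\nu$, $L=L_\nu$. Recall that $\eps_\nu\le\kappa$. The set $\Pi^\nu\setminus\Pi^{\nu+1}$ is the union of the resonance zones
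\[
\cR_{kij}=\{\omega\in\Pi^\nu:\ |k\cdot\omega+\Omega^\nu_i(\omega)-\Omega^\nu_j(\omega)|<\kappa\},\qquad0<|k|\le L,\quad i,j\ge1.
\]
For each $k$ choose $m$ with $k_m\ne0$. We separate the modes at $J=\kappa^{-1/2}=e^{\ell_\nu/6}$.

\smallskip
\noindent{\it Case 1: $\min(i,j)\le J$.}
Let $\eps$ be so small that $C\eps^{2/3}\le\frac14$ in \eqref{lip}. If $\omega,\omega'\in\cR_{kij}$ differ only in the $m$-th coordinate, then
\[
|\omega-\omega'|\le|k\cdot(\omega-\omega')|\le2\kappa+\tfrac12|\omega-\omega'|+8\eps_\nu,
\]
so $|\omega-\omega'|\le20\kappa$. By Fubini's theorem, $\Meas(\cR_{kij})\le C\kappa$. The zone is empty unless $2|i-j|\le2\pi L+2$. So at most $CJL^{n+1}$ zones occur in this case, and their total measure is at most $CL^{n+1}\kappa^{1/2}$.

\smallskip
\noindent{\it Case 2: $\min(i,j)>J$.}
By \eqref{decay}, all these zones with a given $k$ lie in the single set
\[
\{\omega\in\Pi:\ \dist(k\cdot\omega,2\Z)\le\delta\},\qquad\delta=5\kappa+C\eps\ell_\nu^{-2\beta}.
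\]
This set has measure at most $C\delta$, since $k\cdot\omega$ runs with speed $|k_m|$ through an interval of length $2\pi|k_m|$ as $\omega_m$ varies. Summing over $k$ gives at most $CL^n\delta$.

\smallskip
Together the two cases yield
\[
\Meas(\Pi^\nu\setminus\Pi^{\nu+1})\le C\ell_\nu^{\,a(n+1)}\eps_\nu^{1/6}+C\eps\,\ell_\nu^{\,an-2\beta}.
\]
The first term is at most $C\eps_\nu^{1/7}$. The second decreases geometrically in $\nu$, because $an<2\beta$. Summing over $\nu$ completes the proof.
\end{proof}

\section{Appendix}

\begin{lemma}\label{schur}
Let $A$ be a bounded operator on $L^2(\R)$, let $0<\kappa\le1$, and let $d_{ij}$ be real numbers with $|d_{ij}-d_{ij'}|\ge1$ for $j\ne j'$. Put $B_{ij}=A_{ij}/d_{ij}$ if $|d_{ij}|\ge\kappa$, and $B_{ij}=0$ otherwise. Then $\|B\|\le2\kappa^{-1}\|A\|$.
\end{lemma}

\begin{proof}
For each $i$,
\[
\sum_{j:\,|d_{ij}|\ge\kappa}d_{ij}^{-2}\le2\sum_{m\ge0}(\kappa+m)^{-2}\le4\kappa^{-2}.
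\]
Also $\sum_i|A_{ij}|^2=\|Ah_j\|^2\le\|A\|^2$. For a finite sum $u=\sum u_jh_j$, the Cauchy--Schwarz inequality in $j$ thus gives
\[
\|Bu\|^2\le4\kappa^{-2}\sum_{i,j}|A_{ij}|^2|u_j|^2\le4\kappa^{-2}\|A\|^2\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{domain}
Let $A$ be self-adjoint with domain $D$, orthonormal eigenbasis $(e_p)$ and eigenvalues $\lambda_p$. Let $F,G$ be bounded, with $(\lambda_p-\lambda_q)\la Fe_q,e_p\ra=\la Ge_q,e_p\ra$ for all $p,q$. Then $FD\subset D$, $e^FD=D$, and on $D$
\[
AF-FA=G,\qquad e^{-F}Ae^F=A+\int_0^1e^{-tF}Ge^{tF}\,dt.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $Fe_q\in D$ and $AFe_q=(FA+G)e_q$. The $e_q$ span a core and $A$ is closed, so $FD\subset D$ and $AF=FA+G$ on $D$. Thus $F$ is bounded on $D$ in the graph norm, and the series for $e^{tF}$ converges in that norm for all real $t$. For $\phi\in D$ we may therefore differentiate,
\[
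\frac d{dt}\,e^{-tF}Ae^{tF}\phi=e^{-tF}Ge^{tF}\phi,
\]
and integrate from $0$ to $1$.
\end{proof}

\end{document}
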